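# Exponentially long validity of a stochastic reduced equation, and an almost sure pitchfork bifurcation in Rayleigh–Bénard convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekroun, Liu, McWilliams and Wang proved that a scalar non-Markovian equation approximates fluid-type SPDEs with linear multiplicative noise near a pitchfork bifurcation. Their estimate holds with large probability for times of order $1/\epsilon$, where $\epsilon$ is the unstable eigenvalue. Under weaker hypotheses, we prove that the approximation lasts for times $e^{c/\sigma^2}$, where $\sigma$ is the noise strength, and that this time scale is optimal in general. For their Rayleigh–Bénard model, in an explicit range of aspect ratios, we remove the time restriction altogether. Almost surely, every solution converges to one of exactly three random equilibria, and the error estimate holds on time windows arbitrarily far in the future.

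## 1. Setting and results

### 1.1 The equation and its reduction

Let $V\subset H\subset V'$ be a Gelfand triple of real separable Hilbert spaces, with $\|\cdot\|\le\|\cdot\|_V$. Let $W$ be a two-sided Brownian motion and $\sigma>0$. We study

$$du=\big((\epsilon-A)u+B(u,u)\big)\,dt+\sigma u\circ dW. \tag{1}$$

For fixed $\delta,K>0$ we assume the following.

- **(H1)** $A:V\to V'$ is symmetric with norm at most $K$. There is $e_1$ with $Ae_1=0$, $\|e_1\|=1$ and $\|e_1\|_V\le K$, and $\langle Ay,y\rangle\ge\delta\|y\|_V^2$ for $y\perp e_1$.
- **(H2)** $B:V\times V\to V'$ is bilinear with norm at most $K$, and $\langle B(u,u),u\rangle=0$. The vector $b=B(e_1,e_1)$ satisfies $\|b\|_{V'}\ge1/K$.

One refinement uses a further condition, which holds for convection.

- **(H3)** $b$ is an eigenvector of $A$, $\|b\|_V\le K$, and $\langle B(b,b),e_1\rangle=0$.

Put $Z_t=\epsilon t+\sigma W_t$. Equations are read pathwise: $df=g\,dt+kf\circ dZ$ means $(e^{-kZ}f)'=e^{-kZ}g$. A solution of (1) is required to have $e^{-Z}u\in L^2(V)\cap H^1(V')$ on compact time intervals. We write $u=xe_1+y$ with $y\perp e_1$, and $(x_0,y_0)$ for the initial values.

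The reduced model of [1] is $Xe_1+\Phi$, where $\Phi=X^2M$, $X(0)=x_0$, and

$$M(t)=\int_0^\infty e^{-(Z_t-Z_{t-s})}e^{-sA}b\,ds,\qquad dX=-\langle b,M\rangle X^3\,dt+X\circ dZ. \tag{2}$$

### 1.2 Previous results

The best result I know for (1)–(2) is [1, Theorem 4.1]. It assumes in addition that $B$ maps $V\times V$ into $H$, that $b$ is a finite combination of eigenvectors, and that $\sigma^2\le\epsilon$. The data must satisfy $|x_0|\asymp\sqrt\epsilon$, $\|y_0\|_V=O(\epsilon)$ and $\|y_0-\Phi(0)\|=O(\epsilon^{3/2})$. The conclusion is that, for fixed $T$ and $\chi$, with probability at least $1-\chi$,

$$|x-X|\le C_{T,\chi}\,\epsilon,\qquad \|y-\Phi\|\le C_{T,\chi}\,\epsilon^{3/2}\qquad\text{on }[0,T/\epsilon].$$

Theorem 5.1 of [1] deduces a finite-time pitchfork bifurcation "in large probability" for convection, with error $O(\epsilon)$. Section 6 there describes an almost sure description as out of reach for most applied problems.

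The amplitude equation theorems of [2–6] allow other kinds of noise, and [5] gives higher-order approximations. They also work on the time scale $1/\epsilon$. Invariant measures are approximated in [7] for additive noise and cubic nonlinearities. Long-time concentration is known near uniformly stable slow manifolds [8] and travelling waves [9]. An almost sure pitchfork bifurcation is known for the Chafee–Infante equation [10], which, unlike convection, preserves order.

### 1.3 New results

**Theorem A.** *Assume (H1) and (H2). There are $\nu_0,c,C>0$, depending only on $\delta$ and $K$, with the following property. Let $0<\nu\le\nu_0$, $|\epsilon|\le\nu$ and $\sigma,T>0$. With probability at least*

$$1-2(2+\nu T)\,e^{-\nu/(8\sigma^2)},$$

*every solution with $x_0\ne0$ and $\|y_0\|\le|x_0|\le\sqrt\nu$ satisfies, for all $t\le T$ in its interval of existence,*

$$|X|\le C\sqrt\nu,\qquad |x-X|\le C\sqrt\nu\,|X|,\qquad \|y-\Phi\|\le C\sqrt\nu\,X^2+Ce^{-ct}\|y_0-\Phi(0)\|.$$

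*Under (H3), also $|x-X|\le C\big(\nu+\|y_0-\Phi(0)\|\big)|X|$.*

To compare with [1], take $\sigma^2=\epsilon$, $\nu=\Lambda\epsilon$ and $T=e^{\Lambda/16}/\epsilon$.

- A large fixed $\Lambda$ recovers [1, Theorem 4.1]. Under (H3) it improves the bound on $|x-X|$ from $\epsilon$ to $\epsilon^{3/2}$.
- $\Lambda\asymp|\log\epsilon|$ gives every polynomial time scale, with only a logarithmic loss.
- A small fixed $\nu$ gives a small relative error up to time $e^{c/\epsilon}$.

Allowing $B$ to take values in $V'$ matters, because advection does not map $H^1\times H^1$ into $L^2$ in two dimensions.

The amplitude $X$ never changes sign. The next theorem therefore shows that the exponential time scale is optimal.

**Theorem B.** *There is an equation satisfying (H1), (H2) and the structural hypotheses of [1, Theorem 4.1] with the following property. If $\sigma^2=\epsilon$ and $u(0)=\sqrt\epsilon\,e_1$, the first time $\tau$ at which $x$ changes sign satisfies*

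$$\mathbb P\big(e^{c/\epsilon}\le\tau\le e^{C/\epsilon}\big)\to1\qquad(\epsilon\to0).$$

Now consider the convection model of [1], which has Prandtl number one, on $(0,\Gamma)\times(0,1)$:

$$\begin{aligned}
d\mathbf v&=(\Delta\mathbf v-\nabla p+\sqrt R\,\theta\,\mathbf k-\mathbf v\cdot\nabla\mathbf v)\,dt+\sigma\mathbf v\circ dW,\qquad \operatorname{div}\mathbf v=0,\\
d\theta&=(\Delta\theta+\sqrt R\,\mathbf v\cdot\mathbf k-\mathbf v\cdot\nabla\theta)\,dt+\sigma\theta\circ dW.
\end{aligned}\tag{3}$$

Here $\mathbf k$ is the vertical unit vector. The velocity is free-slip. The temperature vanishes on the top and bottom and satisfies a Neumann condition on the sides. We set $u=(\mathbf v,\theta)$, with the usual spaces $H\subset L^2$ and $V\subset H^1$.

The critical Rayleigh number is $R_c=\pi^4\min_{j\ge1}f(j^2/\Gamma^2)$, where $f(s)=(1+s)^3/s$. Near $R_c$, the top eigenvalue $\epsilon$ is comparable to $R-R_c$. As in [1], we assume that the minimiser $j_c$ is unique. We also assume

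$$0.3\le(j_c/\Gamma)^2<3. \tag{4}$$

Condition (4) holds for $0.58\le\Gamma\le1.82$ and for **all $\Gamma\ge2.03$**, including the example $\Gamma=3$ of [1]. Indeed, $f$ decreases on $(0,\frac12)$ and increases afterwards, and $f(4s)<f(s)$ exactly when $s<0.2434\ldots$. So $j_c=1$ in the first range and $j_c\ge2$ in the second. In the second range, compare $j_c$ with $j_c\pm1$, using $f(9s/4)<f(s)$ for $s\le0.3$. When (4) fails, I prove only Theorem A.

For $\epsilon<0$, all solutions tend to zero, because $\|u(t)\|\le e^{Z_t}\|u(0)\|$. Call a solution on $\mathbb R$ *tempered* if $\limsup_{t\to-\infty}|t|^{-1}\log\|u(t)\|\le0$.

**Theorem C.** *Assume (4). There is $\mu_0=\mu_0(\Gamma)>0$ such that, if $\epsilon>0$ and $\epsilon+\sigma^2\le\mu_0$, then (3) has two adapted random equilibria*

$$U^\pm(t,W)=U^\pm(0,W_{t+\cdot}-W_t)$$

*for which the following hold almost surely.*

1. *$\pm\langle U^\pm(t),e_1\rangle>0$ for all $t\in\mathbb R$.*
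2. *For every $u(0)\in H$, one of $u$, $u-U^+$, $u-U^-$ tends to zero exponentially. In the last two cases, $\limsup_{t\to\infty}t^{-1}\log\|u-U^\pm\|\le-\epsilon/2$.*
3. *The basin of $U^\pm$ is open and contains the ray $\{\pm se_1:s>0\}$.*
4. *Every tempered solution other than $0,U^+,U^-$ tends to $0$ as $t\to-\infty$, and approaches $U^+$ or $U^-$ as $t\to\infty$.*

*Consequently (3) has exactly three ergodic invariant probability measures.*

No relation between $\epsilon$ and $\sigma$ is required. This is a bifurcation at $R=R_c$ for each fixed small noise strength.

**Theorem D.** *Consider (3) under (4), and fix $\Lambda\ge1$. Suppose that $\sigma^2\le\Lambda\epsilon$, $\sqrt\epsilon/\Lambda\le x_0\le\Lambda\sqrt\epsilon$ and $\|y_0\|\le\Lambda\epsilon$. As $\epsilon\downarrow0$, the probability that $u-U^+\to0$ tends to one. Moreover, with $c,C$ depending only on $\Gamma$ and $\Lambda$,*

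$$\inf_{t_0\ge0}\mathbb P\Big(\|u-Xe_1-\Phi\|\le C(\epsilon|\log\epsilon|)^{3/2}+Ce^{-ct}\|y_0-\Phi(0)\|\ \text{ on }[t_0,t_0+\epsilon^{-\Lambda}]\Big)\to1.$$

Theorem A uses the classical substitution $X^{-2}$ (see [1, Appendix D]), applied also to the SPDE. Theorems C and D rest on a pair of cones that are invariant for every noise path. The cones are built from kinetic energy, enstrophy and temperature variance. Combining energy and enstrophy to single out one mode goes back to Marchioro [11]. A similar quadratic form gives a time-dependent integral of the Lorenz system for special parameters [12].

Throughout, $c$ and $C$ may change from line to line. Let $\Pi$ be the projection along $e_1$, and put

$$\tilde B(u,v)=B(u,v)+B(v,u),\qquad q(y)=\langle B(y,y),e_1\rangle.$$

Polarising $\langle B(u,u),u\rangle=0$ gives

$$\langle b,e_1\rangle=0,\qquad \langle\tilde B(e_1,y),e_1\rangle=-\langle b,y\rangle,\qquad \langle\tilde B(e_1,y),y\rangle=-q(y). \tag{5}$$

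## 2. Proof of Theorem A

Replacing $e_1$ by $-e_1$ if necessary, assume $x_0>0$. Take $\nu_0\le\delta/32$, to be reduced further below.

**Step 1: the noise.** For fixed $t_*$, the formula for the maximum of Brownian motion with drift gives

$$\mathbb P\Big(\sup_{s\ge0}\big(\sigma|W_{t_*}-W_{t_*-s}|-\nu s/4\big)>1/4\Big)\le2e^{-\nu/(8\sigma^2)}.$$

Exclude these events for $t_*=n/\nu$, $0\le n\le\lceil\nu T\rceil$. What remains has the stated probability. Using a grid point in $[t,t+1/\nu]$, we obtain

$$|Z_t-Z_s|\le1+2\nu(t-s)\qquad(s\le t,\ 0\le t\le T). \tag{6}$$

The rest of the proof is deterministic.

**Step 2: the reduced model.** By the spectral theorem, $M(t)=f_t(A)b$, where (6) gives $c/\lambda\le f_t(\lambda)\le C/\lambda$ for $\lambda\ge\delta$. Hence

$$\|M\|_V\le C,\qquad c\le\langle b,M\rangle\le C,\qquad dM=(-AM+b)\,dt-M\circ dZ.$$

If $X^2\ge C_1\nu$ on $[s,t]$, with $C_1\ge1$ large, then (2) and (6) give $\log X(t)-\log X(s)\le1$. Thus $X\le C\sqrt\nu$. Also $X(t)\le x_0e^{1+2\nu t}$.

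**Step 3: the stable modes.** Put $w=y/x^2$ and $\eta=w-M$. Then $x_0\|\eta_0\|\le1+Cx_0\le2$. Work on the largest interval $[0,\tau]\subset[0,T]$ on which

$$\tfrac12\le x/X\le2,\qquad x\|\eta\|\le40. \tag{7}$$

By (5),

$$dx=-\alpha x^3dt+x\circ dZ,\qquad d\eta=(-A\eta+F)\,dt-\eta\circ dZ,$$

where

$$\alpha=\langle b,w\rangle-xq(w),\qquad F=x\Pi\tilde B(e_1,w)+x^2\Pi B(w,w)+2x^2\alpha w.$$

Since $\langle B(\eta,\eta),\eta\rangle=0$, we have $|\langle B(w,w),\eta\rangle|\le C(\|\eta\|_V+\|\eta\|_V^2)$. Furthermore $|\alpha|\le C(1+\|\eta\|_V+x\|\eta\|_V^2)$, and $x\|w\|\le C$ by (7). Using (7) once more,

$$|\langle F,\eta\rangle|\le Cx(\|\eta\|_V+\|\eta\|_V^2)\le\tfrac\delta2\|\eta\|_V^2+C\nu.$$

Therefore $(e^{2Z}\|\eta\|^2)'\le e^{2Z}(-\delta\|\eta\|_V^2+C\nu)$.

Let $I_n=[n,n+1]\cap[0,\tau]$ and $\beta_n=e^{-\delta n/4}\|\eta_0\|$. Integration and (6) give

$$\|\eta(t)\|\le e^{1-\delta t/4}\|\eta_0\|+C\sqrt\nu,\qquad \int_{I_n}\|\eta\|_V^2\le C(\beta_n^2+\nu). \tag{8}$$

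Since $x\le2x_0e^{1+2\nu t}$, it follows that $x\|\eta\|\le4e^2+C\nu<40$, and that $x\beta_n\le C$ on $I_n$.

**Step 4: the critical mode.** We have $|\alpha-\langle b,M\rangle|\le C(\|\eta\|_V+x+x\|\eta\|_V^2)$. Hence, with $h=\sqrt\nu$,

$$\int_{I_n}|\alpha-\langle b,M\rangle|\le C(h+\beta_n). \tag{9}$$

The equations for $x$ and $X$ integrate to

$$e^{2Z_t}x^{-2}=x_0^{-2}+2\int_0^te^{2Z}\alpha,\qquad e^{2Z_t}X^{-2}=x_0^{-2}+2\int_0^te^{2Z}\langle b,M\rangle. \tag{10}$$

By (6) and (9), the two right sides differ by at most

$$C\sum_{0\le n\le t}e^{2Z_n}(h+\beta_n)\le Ch\Big(1+\int_0^te^{2Z}\Big)+C\|\eta_0\|.$$

The second right side is at least $x_0^{-2}+c\int_0^te^{2Z}$. Thus

$$|X^2/x^2-1|\le C(h+x_0^2\|\eta_0\|),\qquad x_0^2\|\eta_0\|=\|y_0-\Phi(0)\|\le2\sqrt\nu. \tag{11}$$

For small $\nu_0$, all inequalities in (7) are therefore strict, so they persist up to time $T$. The bound on $y-\Phi=x^2\eta+(x^2-X^2)M$ follows from (8), (11) and $x\le2x_0e^{1+2\nu t}$.

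**Step 5: the refinement.** Under (H3), $M$ is a multiple of $b$. Then $q(M)=0$, and $\langle\tilde B(e_1,M),b\rangle=0$ by (5). So

$$|\langle F,b\rangle|+x|q(w)|\le C(x^2+x\|\eta\|_V+x\|\eta\|_V^2).$$

The integral of the right side over $I_n$ is at most $C(\nu+\beta_n)$.

If $Ab=\lambda b$, then $\langle b,\eta\rangle$ solves a scalar linear equation with damping $\lambda\ge\delta$ and forcing $\langle F,b\rangle$. By (6), $|\langle b,\eta\rangle|\le C(\nu+\beta_n)$ on $I_n$. Hence (9) and (11) hold with $h=\nu$. ∎

## 3. Proof of Theorem B

Let $A=-(\partial^2+1)/3$ on $(0,\pi)$ with Dirichlet conditions. Its first two eigenvectors $e_1,e_2$ have eigenvalues $0$ and $1$. With $u_i=\langle u,e_i\rangle$, put

$$B(u,v)=(u_1+u_2)(v_1e_2-v_2e_1).$$

This map is bounded on $H$, conserves energy, and has $b=e_2$. The linear part is a multiple of the Laplacian plus a constant. So (H1), (H2) and the hypotheses of [1] hold.

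The solution is $xe_1+ye_2$, with $y$ now a scalar:

$$dx=-(x+y)y\,dt+x\circ dZ,\qquad dy=\big(-y+(x+y)x\big)dt+y\circ dZ.$$

It never reaches the origin, so $x$ changes sign at its first zero $\tau$. Before $\tau$ we have $y\ge0$. The lower bound on $\tau$ is Theorem A with a small fixed $\nu$.

For the upper bound, put $k=y^2/x$ and $F=x+k$, so that $x,y,k\le F$. Direct computation gives

$$d\log x=-(y+k)\,dt+dZ,\qquad (\log F-Z)'\ge k-2,$$

$$dk=\big(k(y+k-2)+2y(x+y)\big)dt+k\circ dZ.$$

Let $\mathcal L$ be the generator, $s=x-y$, and $f(s)=s+\frac\epsilon8e^{8s/\epsilon}$. Note that $\frac\epsilon2s^2f''\ge2s_+^2f'$ and $(x+y)^2\le2s_+^2+8y^2$. On $\{F\le1/100\}$, for small $\epsilon$, we get

$$\mathcal L(\log x-k)\ge\epsilon-2y,$$

$$\mathcal Lf(s)=f'(s)\big(y-(x+y)^2+\tfrac32\epsilon s\big)+\tfrac\epsilon2s^2f''(s)\ge y/2.$$

For $p=6/\epsilon$ we also have $\mathcal LF^p\ge pF^p$ at all times before $\tau$.

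Set $F_*=10e^5$. For large $C_1$, the function

$$G=\log x-k+4f(s)+e^{C_1/\epsilon}(100F)^p$$

therefore satisfies $\mathcal LG\ge\epsilon$ and $G\le e^{C/\epsilon}$ on $\{F\le F_*\}$. Initially $G\ge\log\sqrt\epsilon$. The equation for $\log x$ shows that $x$ cannot vanish while $F\le F_*$. By Dynkin's formula, the hitting time $\tau_*$ of $F_*$ has $\mathbb E\tau_*\le e^{C/\epsilon}$.

With probability tending to one, $|Z_t-Z_{\tau_*}|\le1$ on $[\tau_*,\tau_*+2]$. Suppose that $x>0$ throughout this interval. Then $\hat F=Fe^{-(Z_t-Z_{\tau_*})}\ge10e$ and $F\ge10$ there.

Since $(y/x)'\ge-y/x+F$, we have $y\ge x$, and hence $k\ge F/2$, on $[\tau_*+1,\tau_*+2]$. On that interval $\hat F'\ge\hat F^2/(4e)$. This forces blow-up within time $2/5$, a contradiction. So $\tau\le\tau_*+2$ with probability tending to one, and Markov's inequality finishes the proof. ∎

## 4. Invariant cones for convection

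From now on we study (3), with $\epsilon>0$ and $\mu=\epsilon+\sigma^2$ small. We write $r=\|u\|$.

The function $e^{-\sigma W}u$ solves the two-dimensional Boussinesq equations with a continuous coefficient in front of the nonlinearity. The standard theory applies to each path [13, Chapter III]. Solutions are global, unique and continuous in their data. They are strong for positive times, and the velocity is strong from the start if it starts in $H^1$.

We use the standard relations

$$\langle B(u,v),v\rangle=0,\qquad |\langle B(u,v),w\rangle|\le C\|u\|_{L^4}\|v\|_V\|w\|_{L^4},\qquad \|u\|_{L^4}^2\le C\|u\|\|u\|_V. \tag{12}$$

For a fixed trigonometric polynomial $f\in V$, also $|\langle B(u,v),f\rangle|\le C_f\|u\|\|v\|$.

Expand in the usual orthonormal sine and cosine modes with wave numbers $(j\pi/\Gamma,k\pi)$, where $j\ge0$ and $k\ge1$ (see [1, §5.2]). On the velocity and temperature coefficients $(\hat v,\hat\theta)$ of one mode, $\epsilon-A$ acts as

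$$\begin{pmatrix}-\lambda&g\\ g&-\lambda\end{pmatrix},\qquad \lambda=\pi^2\Big(\frac{j^2}{\Gamma^2}+k^2\Big),\qquad g=\frac{\pi j}{\Gamma}\sqrt{\frac R\lambda}.$$

For $j=0$ there is no velocity coefficient.

Let $\lambda_1,g_1$ be the values for the mode $(j_c,1)$, so that $\epsilon=g_1-\lambda_1$. In this block, $e_1=(1,1)/\sqrt2$, and $\tilde e=(1,-1)/\sqrt2$ satisfies $A\tilde e=2g_1\tilde e$.

The vector $b$ is a nonzero multiple of the temperature mode $(0,2)$ [1, §5.2]. A single velocity mode is a steady Euler flow, so $B$ maps pairs from $\operatorname{span}(e_1,\tilde e)$ into $\mathbb Rb$. Hypotheses (H1)–(H3) hold uniformly for $R$ near $R_c$. Put

$$\phi=A^{-1}b,\qquad a=\langle b,\phi\rangle>0.$$

Let $H_0$ be the closed span of the modes $(jj_c,k)$ with $j+k$ even. These wave vectors form a lattice, so $H_0$ is invariant under the flow. Decompose orthogonally

$$u=u^0+u^\perp,\qquad u^0=xe_1+\tilde x\tilde e+h\in H_0.$$

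Define

$$Q(u)=2\|\mathbf v\|^2-\lambda_1^{-1}\|\nabla\mathbf v\|^2-\|\theta\|^2,$$

with $Q=-\infty$ if $\mathbf v\notin H^1$.

**Lemma 1.** *On $H_0$ we have $Q\le2x\tilde x-c\|h\|^2$. Along solutions with $Q$ initially finite,*

$$dQ=2(-g_1Q+G)\,dt+2Q\circ dZ,\qquad G\ge c\|h\|^2-C\|u^\perp\|^2. \tag{13}$$

*Proof.* Reflection across the boundary gives a periodic flow. The nonlinearity therefore conserves each of the three terms of $Q$.

Put $\varrho=\lambda/\lambda_1-1$. A mode contributes $(1-\varrho)\hat v^2-\hat\theta^2$ to $Q$. Differentiating along the linear flow gives the identity in (13), where the mode's contribution to $G$ is

$$\lambda_1\varrho\big[(\varrho-1)\hat v^2+\hat\theta^2-(g/\lambda_1)\hat v\hat\theta\big]. \tag{14}$$

The critical mode contributes $2x\tilde x$ to $Q$ and zero to $G$. Since $g^2\le R$, the form (14) is at least $\hat v^2+\hat\theta^2$ for all but finitely many modes.

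By continuity in $R$, it remains to check the noncritical modes of $H_0$ at $R=R_c$. We need $\varrho>0$ if $j=0$, and $\varrho>1+g^2/(4\lambda_1^2)$ otherwise.

Let $\beta=j_c^2/(j_c^2+\Gamma^2)$. By (4), $3/13\le\beta<3/4$. For the mode $(jj_c,k)$,

$$\varrho+1=\beta j^2+(1-\beta)k^2,\qquad g^2/\lambda_1^2=j^2/(\varrho+1).$$

There are four cases.

- If $j=0$, then $k\ge2$ and $\varrho\ge3-4\beta>0$.
- If $j\in\{1,2\}$, then $\varrho\ge\min(8(1-\beta),3)>2$ and $g^2/\lambda_1^2\le1$.
- If $j=3$, then $\varrho\ge24/13>1.84$ and $g^2/\lambda_1^2\le117/37<3.2$.
- If $j\ge4$, then $\varrho\ge45/13$ and $g^2/\lambda_1^2\le13/3$.

The required inequality holds in each case. ∎

Define the closed cones

$$\mathcal C^\pm=\{u\in H_0:\ Q(u)\ge0,\ \pm(x+\tilde x)\ge0\}.$$

On $\mathcal C^+$ we have $x,\tilde x\ge0$ and $r\le C(x+\tilde x)$. The two cones meet only at $0$, and their union is forward invariant by (13). So each is forward invariant for every noise path. Everything proved for $\mathcal C^+$ holds for $\mathcal C^-$ after changing the signs of $e_1$ and $\tilde e$.

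For $0<\kappa\le1$ and $u\in\mathcal C^+$ with $x>0$, put

$$\ell(u)=\frac{x^2+\kappa Q}{x+2\kappa\tilde x}.$$

This function is homogeneous of degree one, and $0<\ell\le x$. If $\tilde x\le x$, then $\ell\ge x/3$.

**Lemma 2.** *A solution starting in $\mathcal C^+$ with $x>0$ keeps $x>0$, and*

$$(\log\ell-Z)'\ge-\langle b,y\rangle-C\kappa\|y\|-C_\kappa\|y\|^2, \tag{15}$$

*where $C$ does not depend on $\kappa$.*

*Proof.* Let $\alpha$ and $\beta$ be the numerator and denominator of $\ell$. Let $B_1,B_2$ be the components of $B(u,u)$ along $e_1,\tilde e$. They vanish when $h=0$, so $|B_i|\le Cr\|h\|$. While $x>0$,

$$(\log\ell-Z)'=\frac{2xB_1+2\kappa G}\alpha-\frac{B_1+2\kappa B_2}\beta+2g_1\Big(\frac{2\kappa\tilde x}\beta-\frac{\kappa Q}\alpha\Big).$$

The last bracket is nonnegative, because $0\le Q\le2x\tilde x$.

Suppose first that $\|y\|\le\kappa x$. Then $\alpha/x^2$ and $\beta/x$ lie in $[1,1+2\kappa]$, so the derivative is at least $B_1/x-C\kappa\|y\|$. Since $B_1=-x\langle b,y\rangle+q(y)$ and $|q(y)|\le C\kappa x\|y\|$, we obtain (15).

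Suppose now that $\|y\|>\kappa x$. Then $r\le C_\kappa\|y\|$. We have $x^2\le\alpha\le2r^2$, $\beta\ge c\kappa r$ and $|\langle b,y\rangle|\le C\|h\|$. Hence

$$(\log\ell-Z)'+\langle b,y\rangle\ge\frac{c\kappa\|h\|^2}\alpha-\frac{C_\kappa r\|h\|}{\sqrt\alpha}\ge-C_\kappa r^2\ge-C_\kappa\|y\|^2.$$

Finally, (15) and $x\ge\ell$ prevent $x$ from vanishing. ∎

## 5. A stationary bound for all solutions

For integers $n$, write $r_n=r(n)$ and $y_n=y(n)$, and put

$$\Delta_n=Z_{n+1}-Z_n,\qquad \omega_n=\sup_{s,t\in[n,n+1]}|Z_t-Z_s|.$$

The pairs $(\Delta_n,\omega_n)$ are independent and identically distributed. For each fixed $C$, $\mathbb E[\omega_n^2e^{C\omega_n}]=O(\mu)$.

The energy identities are

$$\begin{aligned}
\tfrac12d(r^2)&=-\langle Au,u\rangle dt+r^2\circ dZ,\\
\tfrac12d\|y\|^2&=\big(-\langle Ay,y\rangle+x^2\langle b,y\rangle-xq(y)\big)dt+\|y\|^2\circ dZ.
\end{aligned}\tag{16}$$

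The nonlinear terms in the second line are at most $Cr^2\|y\|$.

**Lemma 3.** *There are $\gamma\in(0,\frac12]$ and $C_0\ge1$ such that every solution satisfies*

$$r_{n+1}^2\le F_n(r_n^2),\qquad \|y_{n+1}\|\le e^{\omega_n-\delta}\|y_n\|+C_0e^{3\omega_n}r_n^2, \tag{17}$$

*where $F_n(S)=S\exp\big(2\Delta_n-\gamma_n(S\wedge1)\big)$ and $\gamma_n=\gamma\mathbf 1_{\{\omega_n\le1\}}$.*

*Proof.* The second inequality follows from (16). So does the first when $\omega_n>1$ or $r_n=0$.

In the remaining case, put $w=e^{-(Z_t-Z_n)}u/r_n$ on $[n,n+1]$. Then $w'=-Aw+\rho B(w,w)$, with $r_n/e\le\rho(t)\le er_n$. With $I=\int_n^{n+1}\langle Aw,w\rangle$,

$$1\ge\|w(t)\|^2\ge\|w(n+1)\|^2=1-2I.$$

Test the equation against $\chi(t)\phi$, where $\chi(t)=(t-n)(n+1-t)$. This gives

$$\int_n^{n+1}\chi\rho\,\langle B(w,w),\phi\rangle\le C\sqrt I.$$

On the other hand, $\langle B(w,w),\phi\rangle\ge a\|w\|^2-C\|\Pi w\|$. If $I$ is below a small constant, the integral is therefore at least $cr_n$. Hence $2I\ge\gamma(r_n^2\wedge1)$ for a suitable $\gamma$, and $r_{n+1}^2=e^{2\Delta_n}r_n^2(1-2I)\le F_n(r_n^2)$. ∎

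Each $F_n$ is increasing, and $F_n(NS)\le NF_n(S)$ for $N\ge1$.

**Lemma 4.** *Fix an integer $p_0\ge2$. For small $\mu$ there are positive stationary ergodic sequences $S_n,\hat S_n$, depending only on the noise increments before time $n$, with*

$$S_{n+1}=F_n(S_n),\qquad \hat S_{n+1}=e^{\omega_n-\delta}\hat S_n+C_0e^{3\omega_n}S_n.$$

*Almost surely, both are $e^{o(|n|)}$ as $|n|\to\infty$, and*

$$S_n^{-1}\le\sum_{k<n}e^{-2(Z_n-Z_k)}. \tag{18}$$

*Moreover $\mathbb E(S_0+\hat S_0)\le C\epsilon$, and $\mathbb E(S_0+\hat S_0)^p\le C\mu\epsilon$ for $2\le p\le p_0$.*

*Proof.* We have $F_n(S)\le e^{2\Delta_n}(e^{-\gamma_n}S+1)$, and $\mathbb Ee^{p_0(2\Delta_n-\gamma_n)}<1$ for small $\mu$. This affine recursion has a stationary solution $\bar S_n\in L^{p_0}$, given by the usual series, and $\bar S_n\ge e^{2\Delta_{n-1}}$.

The iterates $F_{n-1}\circ\dots\circ F_m(\bar S_m)$ decrease as $m\to-\infty$. Let $S_n$ be their limit. Iterating $1/F_n(S)\le e^{-2\Delta_n}(1/S+1)$ gives (18).

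Define $\hat S_n$ by the series solving its recursion. Independence and Minkowski's inequality give $\|\hat S_0\|_{L^p}\le C\|S_0\|_{L^p}$ for $1\le p\le p_0$. Integrability, (18) and $\hat S_{n+1}\ge S_n$ show that both sequences are $e^{o(|n|)}$.

Apply the ergodic theorem to

$$\log S_n-\log S_0=2Z_n-\sum_{k=0}^{n-1}\gamma_k(S_k\wedge1).$$

This gives $\mathbb E\gamma_0\cdot\mathbb E(S_0\wedge1)=2\epsilon$.

For deterministic $S$ and $1\le p\le p_0$, we have $\mathbb EF_0(S)^p\le S^p\big(1+C\mu-c(S\wedge1)\big)$. Stationarity yields

$$\mathbb E[S_0^p(S_0\wedge1)]\le C\mu\,\mathbb ES_0^p.$$

The inequality $S\le S(S\wedge1)+(S\wedge1)$ now gives $\mathbb ES_0\le C\epsilon$. For $p\ge2$, the inequality $S^p\le S^p(S\wedge1)+S(S\wedge1)$ gives $\mathbb ES_0^p\le C\mu\epsilon$. ∎

For $N\ge1$, call a solution *$N$-dominated* at time $n$ if $r_n^2\le NS_n$ and $\|y_n\|\le N\hat S_n$. By (17), it then stays $N$-dominated. Call an integer time *aligned* if $\|y\|\le|x|/2$ at that time.

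**Lemma 5.** *Almost surely, the following hold for all solutions simultaneously.*

*(a) A solution on $[0,\infty)$ is eventually 3-dominated, and $\operatorname{dist}(u(t),\mathcal C^+\cup\mathcal C^-)\le e^{-ct}$ for large $t$.*

*(b) A tempered solution is always 3-dominated and stays in one of the cones.*

*(c) If a solution has $r_n=e^{o(|n|)}$ along a sequence $n\to\infty$, then this also holds along a sequence of aligned times. The same is true for tempered solutions as $n\to-\infty$.*

*Proof. Domination.* Let $\varrho_n=r_n^2/S_n$. If $\varrho_n\le2$, then $\varrho_{n+1}\le2$. If $\varrho_n>2$, then

$$\varrho_{n+1}\le\varrho_n\exp\big(-\gamma_nS_n\mathbf 1_{\{S_n\le1/2\}}\big).$$

The exponent has negative mean. Hence $\varrho_n\le2$ eventually. For a tempered solution $\varrho_n\le2$ always, since otherwise $\varrho_n$ would grow exponentially as $n\to-\infty$.

Once $\varrho_n\le2$, each step multiplies $(\|y_n\|-2\hat S_n)_+$ by at most $e^{\omega_n-\delta}$. Both domination claims follow.

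*Approach to the cones.* We have $\langle B(u,u),u^\perp\rangle=\langle B(u^\perp,u^0),u^\perp\rangle$. By (12), while $u^\perp\ne0$,

$$(\log\|u^\perp\|-Z)'\le-\delta/2+C\|u\|_V^2.$$

By (16), a 3-dominated solution satisfies $\int_n^{n+1}\|u\|_V^2\le Ce^{2\omega_n}S_n$. This bound has mean $O(\epsilon)$. So

$$\|u^\perp(t)\|\le\|u^\perp(s)\|\,e^{-\delta(t-s)/4+o(|s|+|t|)}.$$

In case (a), $u^\perp$ therefore decays exponentially. By (13), $Q(u^0)\ge Q(u)-2\|u^\perp\|^2\ge-e^{-ct}$ for large $t$. Adding $\pm s(e_1+\tilde e)$ to $u^0$, with the sign of $x+\tilde x$, increases $Q$ by at least $2s^2$. Taking $s=e^{-ct/2}$ proves (a).

In case (b), letting $s\to-\infty$ gives $u^\perp=0$. The integral bound provides times $s\to-\infty$ with $Q(u(s))\ge-e^{o(|s|)}$. Since $g_1-\epsilon=\lambda_1>0$, (13) gives $Q\ge0$ at all times. Forward invariance of each cone proves (b).

*Aligned times.* If $j$ is not aligned, then $r_j\le3\|y_j\|$. For a 3-dominated solution, (17) then gives

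$$\|y_{j+1}\|\le\big(e^{\omega_j-\delta}+3C_0e^{3\omega_j}\sqrt{3S_j}\big)\|y_j\|.$$

The factor has mean less than one. So, if no integer in $(m,n]$ is aligned,

$$r_n\le r_m\,e^{-c(n-m)+o(|m|+|n|)}.$$

Let $n$ run through the given sequence. Since $r_m\le e^{o(|m|)}$, there is a last aligned time $m\le n$ when $|n|$ is large. It satisfies $n-m=o(|n|)$ and $r_m=e^{o(|m|)}$. ∎

## 6. Contraction

Fix $N\ge1$ and $0<\kappa\le1$, and put $Y_n=N(S_n+\hat S_n)$. We use quantities of the form

$$\Theta_n=Ce^{C\omega_n}(1+Y_n)^C,\qquad E_n=\Theta_nY_n\big(\kappa+C_\kappa(\omega_n^2+Y_n)\big).$$

Their constants may increase from one occurrence to the next. Those in $\Theta_n$ never depend on $N$ or $\kappa$, and we take $p_0$ large enough for all powers that occur. Young's inequality gives

$$\Theta_n(\omega_nY_n+Y_n^{3/2})\le E_n,\qquad \Theta_n(Y_n^{1/2}+Y_n)\le1+E_n. \tag{19}$$

Since $\omega_n$ is independent of $Y_n$, Lemma 4 gives

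$$\mathbb EE_0\le C_N\,\epsilon\,(\kappa+C_\kappa\mu). \tag{20}$$

Thus $\mathbb EE_0/\epsilon$ is as small as we wish if we choose first $\kappa$ and then $\mu$ small. For integers $m\le n$, define

$$\mathcal D(m,n)=C_\kappa\Theta_nY_n\exp\Big(Z_m-Z_n+\sum_{k=m}^nE_k\Big).$$

**Lemma 6.** *The constants can be chosen so that the following holds. Let $u_1,u_2$ be $N$-dominated at time $m$, and let $t\in[n,n+1]$ with $n\ge m$.*

*(i) If $u_1(m)$ and $u_2(m)$ lie in $\mathcal C^+\cap\{x>0\}$, then*

$$\|u_1(t)-u_2(t)\|\le\frac{\|u_1(m)-u_2(m)\|}{\ell(u_1(m))\,\ell(u_2(m))}\,\mathcal D(m,n).$$

*(ii) Suppose only that $u_2(m)\in\mathcal C^+\cap\{x>0\}$, and put $J=\|u_1(m)-u_2(m)\|/\ell(u_2(m))^2$. If*

$$8aJ^2\sum_{k\ge m}\mathcal D(m,k)^2<\log2,$$

*then $\|u_1(t)-u_2(t)\|\le2J\mathcal D(m,n)$.*

*Proof.* Let $\hat Z$ be the linear interpolation of $Z$ between integers. Put $\rho=e^{Z-\hat Z}$ and $v_i=u_i/\rho$. Then $v_i=u_i$ at integers, and on $[n,n+1]$,

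$$v_i'=(-A+\Delta_n)v_i+\rho B(v_i,v_i).$$

In this proof $x_i,y_i$ are the components of $v_i$, and we drop the index $n$ in estimates on one interval. By (16),

$$|\rho-1|+|\Delta|\le\Theta\omega,\qquad \|v_i\|^2+\|y_i\|\le\Theta Y,\qquad \int_n^{n+1}\|y_i\|_V^2\le\Theta Y^2.$$

Write $\mathcal E$ for a quantity of the form $C_\kappa+\sum_{k=m}^nE_k$.

**Step 1: one solution.** Testing against $\phi$ gives

$$\langle y_i,\phi\rangle'=ax_i^2-\langle b,y_i\rangle+O\big(\Theta(\omega Y+Y^{3/2})\big).$$

By (19),

$$\Big|\int_m^t\big(ax_i^2-\langle b,y_i\rangle\big)\Big|\le\mathcal E. \tag{21}$$

If $u_i(m)\in\mathcal C^+\cap\{x>0\}$, integrate (15). Using (21) and $\ell(v_i)\le\|v_i\|$, we get

$$\exp\Big(-a\int_m^tx_i^2\Big)\le\frac{\Theta_nY_n^{1/2}}{\ell(u_i(m))}\,e^{Z_m-\hat Z_t+\mathcal E}. \tag{22}$$

**Step 2: the difference.** Write

$$w=v_1-v_2=\xi e_1+\zeta,\qquad \tfrac12(v_1+v_2)=\bar xe_1+\bar y.$$

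Then

$$w'=(-A+\Delta)w+\rho\big[2\bar x\xi b+\bar x\tilde B(e_1,\zeta)+\tilde B(\bar y,w)\big].$$

Introduce

$$\psi=\zeta-2\bar x\xi\phi,\qquad \beta=\langle b,\bar y\rangle+2a\bar x^2,\qquad \mathcal N=\xi^2+\kappa^{-1}\|\psi\|^2.$$

Note that $|\beta|\le\Theta Y$. By (5),

$$\begin{aligned}
\xi'&=\Delta\xi-\rho\big(\bar x\langle b,\zeta\rangle+\xi\langle b,\bar y\rangle\big)+O(\rho\|\bar y\|\|\zeta\|)\\
&=(\Delta-\beta)\xi+O\Big(\Theta\big[(\omega Y+Y^{3/2})|\xi|+Y^{1/2}\|\psi\|\big]\Big).
\end{aligned}\tag{23}$$

Also $\bar x'=\Delta\bar x+O(\Theta Y^{3/2})$. Hence

$$|(\bar x\xi)'-\Delta\bar x\xi|\le\Theta(\omega Y^{1/2}+Y)\mathcal N^{1/2}.$$

Since $A\phi=b$,

$$\psi'=(-A+\Delta)\psi+2(\rho-1)\bar x\xi b-2\big[(\bar x\xi)'-\Delta\bar x\xi\big]\phi+\rho\Pi\big[\bar x\tilde B(e_1,\zeta)+\tilde B(\bar y,w)\big].$$

We have $\zeta=\psi+2\bar x\xi\phi$ and $w=\psi+\xi(e_1+2\bar x\phi)$. So (5) and (12) give

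$$|\bar x\langle\tilde B(e_1,\zeta),\psi\rangle|\le\Theta\big(Y^{1/2}\|\psi\|^2+Y|\xi|\|\psi\|_V\big),$$

$$|\langle\tilde B(\bar y,w),\psi\rangle|\le\Theta\|\bar y\|_V\,\mathcal N^{1/2}\|\psi\|_V.$$

Therefore

$$\tfrac12(\|\psi\|^2)'\le(\Delta+\Theta Y^{1/2})\|\psi\|^2-\delta\|\psi\|_V^2+\Theta\big(\omega Y^{1/2}+Y+\|\bar y\|_V\big)\mathcal N^{1/2}\|\psi\|_V. \tag{24}$$

The last term of (24) is at most $\frac\delta4\|\psi\|_V^2+\Theta(\omega^2Y+Y^2+\|\bar y\|_V^2)\mathcal N$. We also have

$$\Theta Y^{1/2}|\xi|\|\psi\|\le\tfrac\delta{4\kappa}\|\psi\|^2+\kappa\Theta Y\xi^2,\qquad |\beta|+\Theta Y^{1/2}\le\tfrac\delta4+\Theta Y^2.$$

Combining (23) and (24) now gives

$$\tfrac12\mathcal N'\le\big(\Delta-\beta+E+\kappa^{-1}\Theta\|\bar y\|_V^2\big)\mathcal N.$$

The quantities $\mathcal N^{1/2}$ and $\|w\|$ agree up to a factor $C_\kappa(1+|\bar x|)\le C_\kappa e^E$. Gronwall's inequality and (21) yield

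$$\|w(t)\|\le\|w(m)\|\exp\Big(\hat Z_t-Z_m-a\int_m^t(x_1^2+x_1x_2+x_2^2)+\mathcal E\Big). \tag{25}$$

**Step 3: conclusion.** Recall that $\|u_1-u_2\|\le e^{\omega_n}\|w\|$ and $|\hat Z_t-Z_n|\le\omega_n$.

In case (i), $x_1x_2\ge0$. Inserting (22) for both solutions into (25) proves the claim.

In case (ii), use $x_1^2+x_1x_2+x_2^2\ge2x_2^2-2\xi^2$, and apply (22) twice to $u_2$. This gives

$$e^{\omega_n}\|w(t)\|\le J\,\mathcal D(m,n)\exp\Big(2a\int_m^t\|w\|^2\Big).$$

By the smallness hypothesis and continuity, the last exponential never reaches $2$. ∎

We now fix the constants in $\mathcal D$. We take those in $E_n$ large enough that $\Theta_nY_n\le1+E_n$, and that (15) gives

$$\ell(u(n+1))\ge\ell(u(n))\,e^{\Delta_n-1-E_n} \tag{26}$$

for every $N$-dominated solution in $\mathcal C^+\cap\{x>0\}$.

## 7. Proof of Theorem C

Take $N=4$. By (20), choose $\kappa$ and then $\mu_0$ so that $\mathbb EE_0\le\epsilon/2$. By the ergodic theorem, almost surely,

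$$\mathcal D(m,n)\le\exp\big(-\tfrac\epsilon2(n-m)+o(|m|+|n|)\big). \tag{27}$$

**Construction.** Let $u^{(k)}$ be the solution with $u^{(k)}(k)=S_k^{1/2}e_1$. It is 1-dominated, lies in $\mathcal C^+$, and starts with $\ell=S_k^{1/2}$.

At time $k+1$, both $u^{(k)}$ and $u^{(k+1)}$ have norm at most $S_{k+1}^{1/2}$. Lemma 6(i) and (26) give, for $t\in[n,n+1]$ with $n>k$,

$$\|u^{(k)}(t)-u^{(k+1)}(t)\|\le6S_k^{-1/2}\mathcal D(k,n).$$

By (27), $u^{(k)}$ converges locally uniformly as $k\to-\infty$. The limit $U^+$ is an adapted, 1-dominated solution on $\mathbb R$ with values in $\mathcal C^+$. The sequence $U^+(n)$ is stationary, and for $m\le n$,

$$\|U^+(t)-u^{(m)}(t)\|\le6\sum_{k<m}S_k^{-1/2}\mathcal D(k,n). \tag{28}$$

Define $U^-$ in the same way.

**Solutions in the cone.** A solution in $\mathcal C^+\cap\{x>0\}$ is 3-dominated at some time $m$. Compare it with $u^{(m)}$ by Lemma 6(i), and use (27) and (28). This shows that it approaches $U^+$ with exponent at most $-\epsilon/2$.

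Such a solution cannot tend to zero exponentially. Otherwise (15) would bound $\log\ell-Z$ from below, although $Z_t\to\infty$. It follows that $U^+$ never vanishes.

**Statement 1.** We show that every nonzero tempered solution in $\mathcal C^+$ has $x>0$ at all times. If not, Lemma 2 gives $x=0$ on a half-line $(-\infty,t_0]$. There $h=0$ by Lemma 1, so $u$ is a constant multiple of $e^{Z_t-2g_1t}\tilde e$. This is tempered only if it is zero.

**Statement 4 and stationarity.** Let $u$ be a nonzero tempered solution. By Lemma 5(b) we may assume that it lies in $\mathcal C^+$. By the last two paragraphs, it approaches $U^+$ as $t\to\infty$.

Either $u\to0$ exponentially as $t\to-\infty$, or

$$\limsup_{t\to-\infty}|t|^{-1}\log\|u(t)\|=0. \tag{29}$$

In the second case, Lemma 5(c) gives aligned times $m\to-\infty$ with $\ell(u(m))=e^{o(|m|)}$. Along them, Lemma 6(i) and (27) give $u(t)-u^{(m)}(t)\to0$. So $u=U^+$, which proves statement 4.

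The solution $U^+$ itself satisfies (29), since $\|U^+(n)\|$ is stationary and positive. It is thus the unique solution on $\mathbb R$ in $\mathcal C^+$ satisfying (29). This characterisation is invariant under all real time shifts. Hence $U^+(t,W)=U^+(0,W_{t+\cdot}-W_t)$ on a shift-invariant set of full measure.

**Statement 2.** Suppose that $u$ does not tend to zero exponentially. By Lemma 5(a) and (c), there are aligned times $m\to\infty$ with $|x(m)|=e^{o(m)}$. Passing to a subsequence, assume that $x(m)>0$.

By Lemma 5(a), choose $u_2(m)\in\mathcal C^+\cup\mathcal C^-$ within distance $e^{-cm}$ of $u(m)$. For large $m$, this point lies in $\mathcal C^+$, is 4-dominated, and has $\tilde x\le x$. Thus $\ell(u_2(m))=e^{o(m)}$.

In Lemma 6(ii) we then have $J\le e^{-cm+o(m)}$, while $\sum_{n\ge m}\mathcal D(m,n)^2\le e^{o(m)}$ by (27). So that lemma applies for large $m$. Both $u-u_2$ and $u_2-U^+$ decay with exponent at most $-\epsilon/2$.

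**Statement 3.** The positive ray lies in $\mathcal C^+\cap\{x>0\}$, so it belongs to the basin of $U^+$.

The sequence $\ell(U^+(m))$ is stationary and positive, so it stays away from zero along some sequence $m\to\infty$. For large such $m$, Lemma 6(ii) with $u_2=U^+$ shows that the ball of radius $e^{-\epsilon m/4}$ around $U^+(m)$ is attracted to $U^+$. By statement 2, every solution in the basin enters the interior of one of these balls. Continuous dependence on the data shows that the basin is open.

**Invariant measures.** The laws of $0$, $U^+(0)$ and $U^-(0)$ are distinct, invariant and ergodic. By statement 2, the empirical measures of every solution converge weakly to one of them. By the ergodic theorem, there is no other ergodic invariant probability measure. ∎

## 8. Proof of Theorem D

**Step 1: convergence to $U^+$.** Fix $\chi>0$. In Steps 1 and 2, constants may depend on $\chi$ and $\Lambda$. Since $\sigma^2\le\Lambda\epsilon$, there is $C_1$ such that

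$$\sigma|W_t|\le C_1+\epsilon|t|/100\qquad\text{for all }t\in\mathbb R \tag{30}$$

with probability at least $1-\chi$. On this event, (18) gives $S_k^{-1}\le C\epsilon^{-1}e^{\epsilon|k|/25}$. In particular $S_0,\hat S_0\ge c\epsilon$.

Let $u_2$ be the solution starting from $x_0e_1$. Then $u$ and $u_2$ are $N$-dominated at time $0$, for some $N=N(\chi,\Lambda)$.

By (20), choose $\kappa$ so that $\mathbb EE_0\le\chi\epsilon/100$ for small $\epsilon$. The solutions $u^{(k)}$ and $U^+$ do not depend on $N$ or $\kappa$. Apply the maximal ergodic inequality in both time directions. Outside an event of probability $2\chi$,

$$\sum_{k=m}^nE_k\le\epsilon(n-m+1)/100\qquad(m\le0\le n).$$

Together with (30), this gives

$$\mathcal D(m,n)\le C\Theta_nY_n\,e^{-0.9\epsilon(n-m)}\le Ce^{-\epsilon(n-m)/2}\qquad(m\le0\le n).$$

By Lemma 4,

$$\mathbb E\sum_{n\ge0}(\Theta_nY_n)^2e^{-\epsilon n}\le C\mu\to0.$$

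For the pair $u,u_2$ we have $J=\|y_0\|/x_0^2\le\Lambda^3$. So, for small $\epsilon$, Lemma 6(ii) applies outside a further event of probability $\chi$.

Next compare $u_2$ with $u^{(0)}$ by Lemma 6(i), and $u^{(0)}$ with $U^+$ by (28). With probability at least $1-4\chi$,

$$\|u(t)-U^+(t)\|\le C\epsilon^{-2}e^{-\epsilon t/2}\qquad(t\ge0). \tag{31}$$

This proves the first assertion.

**Step 2: convergence of the reduced model.** The positive stationary solution $X_*$ of (2) is given by

$$X_*(t)^{-2}=2\int_{-\infty}^te^{-2(Z_t-Z_s)}\langle b,M(s)\rangle\,ds.$$

On the event (30), both $\langle b,M(t)\rangle$ and $\|M(t)\|$ lie between $ce^{-\epsilon|t|/50}$ and $Ce^{\epsilon|t|/50}$. Hence $X_*(0)^{-2}\le C/\epsilon$, and $X,X_*\le Ce^{0.03\epsilon t}$ for $t\ge1$. By (10),

$$X^{-2}-X_*^{-2}=e^{-2Z_t}\big(x_0^{-2}-X_*(0)^{-2}\big).$$

Consequently

$$|X-X_*|+|X^2-X_*^2|\,\|M\|\le C\epsilon^{-1}e^{-\epsilon t}\qquad(t\ge1). \tag{32}$$

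**Step 3: stationarity.** Put

$$\mathcal R=u-Xe_1-X^2M,\qquad \mathcal R_*=U^+-X_*e_1-X_*^2M.$$

Since $\chi$ was arbitrary, (31) and (32) show that

$$\mathbb P\Big(\sup_{t\ge\epsilon^{-2}}\|\mathcal R-\mathcal R_*\|\le\epsilon^2\Big)\to1. \tag{33}$$

Apply Theorem A with (H3), $T=\epsilon^{-2}+\epsilon^{-\Lambda}$ and $\nu=C_2\epsilon|\log\epsilon|$, where $C_2=C_2(\Lambda)$ is large. Its exceptional probability tends to zero, and $\|y_0-\Phi(0)\|\le C\epsilon$ on its good event. This proves the claimed bound for all windows with $t_0\le\epsilon^{-2}$.

By (33), it also gives $\|\mathcal R_*\|\le C(\epsilon|\log\epsilon|)^{3/2}$ on the window starting at $\epsilon^{-2}$, with probability tending to one. The process $\mathcal R_*$ is stationary, so this event has the same probability on every window of that length. A second use of (33) proves the bound for $\mathcal R$, uniformly in $t_0\ge\epsilon^{-2}$. ∎

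## References

1. M. D. Chekroun, H. Liu, J. C. McWilliams, S. Wang, *Transitions in stochastic non-equilibrium systems: efficient reduction and analysis*, J. Differential Equations 346 (2023), 145–204; arXiv:2202.07031.
2. D. Blömker, *Amplitude Equations for Stochastic Partial Differential Equations*, World Scientific, 2007.
3. D. Blömker, H. Fu, *The impact of multiplicative noise in SPDEs close to bifurcation via amplitude equations*, arXiv:1910.02424.
4. S. Qu, W. Li, S. Shi, *Amplitude equations for SPDEs with quadratic nonlinearities forced by additive and multiplicative noise*, arXiv:2112.06229.
5. S. Qu, H. Gao, *The high-order approximation of SPDEs with multiplicative noise via amplitude equations*, arXiv:2308.15882.
6. A. Blessing Neamţu, D. Blömker, *On the approximation of finite-time Lyapunov exponents for the stochastic Burgers equation*, arXiv:2510.09460.
7. D. Blömker, M. Hairer, *Multiscale expansion of invariant measures for SPDEs*, Comm. Math. Phys. 251 (2004).
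8. N. Berglund, B. Gentz, *Geometric singular perturbation theory for stochastic differential equations*, J. Differential Equations 191 (2003), 1–54.
9. C. H. S. Hamster, H. J. Hupkes, *Stability of traveling waves on exponentially long timescales in stochastic reaction-diffusion equations*, SIAM J. Appl. Dyn. Syst. 19 (2020).
10. T. Caraballo, J. A. Langa, J. C. Robinson, *A stochastic pitchfork bifurcation in a reaction-diffusion equation*, Proc. R. Soc. Lond. A 457 (2001).
11. C. Marchioro, *An example of absence of turbulence for any Reynolds number*, Comm. Math. Phys. 105 (1986).
12. M. Kuś, *Integrals of motion for the Lorenz system*, J. Phys. A 16 (1983).
13. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.
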